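# Exact Onset of Global Oscillations in Depinning Models with Aging

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how smooth motion gives way to global stress oscillations in the depinning model with aging of Pereyra Aponte and Jagla. In mean field, that work placed the stability limit at the divergence of the avalanche cutoff, and likened the continuous transition seen in simulations to a Hopf bifurcation. We show that for fast driving this limit is exact, but the transition is of a different kind. King avalanches are present from the start, and their size and period both vanish as $(k_{0c}-k_0)^{2/3}$, with a prefactor that we compute. On the whole slow-driving branch of the published phase diagram the limit must be corrected, because a delayed feedback destabilizes the smooth state while the cutoff is still finite. We also prove bistability. Finally, for nearest-neighbor interactions and bounded spacings between pinning wells, we prove that system-spanning avalanches can recur forever, at every system size and in any dimension.

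## I. INTRODUCTION

Slowly driven disordered systems, from magnetic domain walls to seismic faults, advance through avalanches. In standard depinning [1,2] the avalanche sizes follow a power law up to a cutoff $S_{max}$, which is finite for any stiffness $k_0>0$ of the driving spring. The stress in a large sample is then constant in time.

Many systems also produce "king" avalanches [3], which unload a finite part of the sample and make the stress oscillate. Kings have been obtained from dynamic weakening [4], stress overshoots [5,6], slow relaxation [7] and viscoelasticity [8]. In finite dimensions their place can be taken by large events that do not grow with the system [9].

Pereyra Aponte and Jagla [10] introduced a simple model in which the pinning force grows with the time of contact. In mean field they computed the stationary state, and took the line where $S_{max}$ diverges as its stability limit. This line has a fast-driving and a slow-driving branch. Their simulations show a reversible, Hopf-like transition across the first and hysteresis around the second. In two dimensions they observed oscillations without kings, and conjectured that system-spanning stick-slip disappears in the thermodynamic limit.

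The oscillating states of Ref. [10] are known only numerically. Moreover, $S_{max}$ probes only the instantaneous response of the system, whereas aging also acts with a delay. The recent stability analysis of Rezzouk and Rosso [6] concerns a different mechanism, stress overshoots. Here we treat the time-dependent aging problem analytically. We find the onset law on the fast branch, show that the slow branch is not the stability limit, prove bistability, and give a class of short-range systems in which kings survive.

Several of our tools have antecedents. Aging populations of contacts appear in the master-equation approach to friction [11]. Renewal equations and their linear response are standard for spiking neurons [12,13]. In that setting, macroscopic cascades were defined by a first-crossing rule in Ref. [14] and shown to recur in Ref. [15].

## II. MODEL

Each of $N$ sites occupies one of its own sequence of narrow wells, at position $u_i$, and feels the force

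$$f_i=k_0(V_0t-u_i)+k_1\Big(\sum_jW_{ij}u_j-u_i\Big).$$

The weights $W_{ij}\ge0$ are symmetric and $\sum_jW_{ij}=1$. The stress $\sigma$ is the average of $f_i$. A site that has spent a time $T_i$ in its well leaves when $f_i$ crosses $f_0-\beta e^{-T_i/\tau}$. It moves to the next well, where $T_i=0$. Avalanches are instantaneous. Except where stated in Sec. IV, the wells form independent Poisson processes of mean spacing $d$.

We measure lengths in units of $d$ and times in units of $\tau$, and set

$$K=k_0+k_1,\quad \alpha=\frac{k_1}{K},\quad r=\frac{k_1}{k_0},\quad A=\frac{\beta}{Kd},\quad V=\frac{V_0\tau}{d},\quad \kappa=rA .$$

Define the *level* of site $i$ as

$$y_i=(1-\alpha)Vt+\alpha\sum_jW_{ij}u_j-\frac{f_0}{Kd}. \tag{1}$$

Then $f_i=f_0+Kd\,(y_i-u_i)$, and the site stays in place while $u_i\ge y_i+Ae^{-T_i}$. Levels never decrease. Hence a site that moves in an avalanche ends in its first well at or beyond $y_i+A$, where $y_i$ is the final level.

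## III. RESULTS FOR MEAN FIELD INTERACTIONS

### A. Evolution equations and stationary state

For $W_{ij}=1/N$ all sites share one level $y(t)$, which we take right-continuous. A site that landed at time $t_0$ and has not moved must lie beyond

$$M(t)=\max_{t_0\le t'\le t}\big[y(t')+Ae^{-(t'-t_0)}\big].$$

For Poisson wells, its position is $M$ plus an independent exponential variable of unit mean. It therefore jumps with probability $dM$. We describe the site by

$$\phi=1-e^{-T},\qquad g=M-y-Ae^{-T},\qquad 0\le g\le A\phi .$$

We call $g$ the *clearance*, since a site with $g>0$ cannot jump. The state of the system is the distribution of $(\phi,g)$, with averages written $\langle\cdot\rangle$. Inserting $\overline u=1+\langle M\rangle$ in Eq. (1) gives

$$y=Vt-r\langle A\phi-g\rangle+\text{const},\qquad \sigma=f_0-\beta-Kd\,\big[1-\langle A\phi-g\rangle\big]. \tag{2}$$

A sudden rise $z$ of the level advances $\overline u$ by

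$$\Psi(z)=\Big\langle (z-g)_+ +A\phi\,\big(1-e^{-(z-g)_+}\big)\Big\rangle .$$

An avalanche goes on as long as this advance sustains the rise. Thus the jump of $y$ at any time is

$$\Delta=\inf\{z>0:\ \alpha\Psi(z)<z\}, \tag{3}$$

with $\Psi$ evaluated just before that time. A king is an event with $\Delta>0$, and it lowers the stress by $k_0d\,\Delta/\alpha$. After every event the branching ratio

$$\mu=\alpha\Psi'(0^+)=\alpha\big\langle(1+A\phi)\,\mathbb 1_{g=0}\big\rangle$$

is at most 1.

We take these equations as the definition of the $N=\infty$ dynamics, and our statements hold for any of their solutions. We do not address their well-posedness or the convergence of the finite-$N$ process.

In the stationary state $y=Vt+\text{const}$, and a site has $g>0$ up to an age $T^*$. For $V\ge A$ (fast driving), $T^*=0$. For $V<A$ (slow driving), $T^*$ is the positive root of $VT^*=A(1-e^{-T^*})$. Put $B=Ae^{-T^*}$ and

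$$I_\lambda=\int_0^\infty e^{-(V+\lambda)s+B(1-e^{-s})}ds,\qquad J_\lambda=\int_0^\infty Be^{-s}\,e^{-(V+\lambda)s+B(1-e^{-s})}ds .$$

Integration by parts gives $J_\lambda=(V+\lambda)I_\lambda-1$. The probability of surviving to age $T^*+s$ is $e^{-Vs+B(1-e^{-s})}$, so the jump rate is $n_0=1/(T^*+I_0)$. The stationary branching ratio is

$$\mu=\alpha\chi_\infty,\qquad \chi_\infty=1+\frac{B+(A-V)J_0}{\Lambda},\qquad \Lambda=\frac V{n_0}=1+A-B+J_0 . \tag{4}$$

The line $\mu=1$ is the line $S_{max}=\infty$ of Ref. [10].

### B. Fast driving

Let $c=V-A>0$, and let $q$ be the stationary value of $\langle\phi\rangle$. In terms of the lower incomplete gamma function $\gamma$,

$$Aq=\frac{A^Ve^{-A}}{\gamma(V,A)}-c,\qquad n_0=c+Aq .$$

We measure the distance to the line $\mu=1$ by

$$\epsilon=\kappa q-1=\frac{\mu-1}{1-\alpha}.$$

The derivative $\partial q/\partial A$ at fixed $V$ is the variance of $\phi$, which is positive. Hence $\epsilon$ vanishes linearly in $k_{0c}-k_0$ when $k_0$ alone is varied.

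**Result 1 (the threshold is exact).** *Let $V>A$.*

*(a) If $\epsilon<0$, every solution that starts close enough to the stationary state, with no clearances, returns to it. The stress deviation is $O(e^{-(1+c)t})$. If $k_0V_0\tau\ge\beta$, this holds for every initial state.*

*(b) If $\epsilon>0$, the stress does not converge for any initial state.*

The proof, in Appendix I, uses an exact linearization of the dynamics and a Lyapunov function. Part (a) shows that the one-block line $k_0V_0\tau=\beta$ of Ref. [10] is a rigorous bound on all mean field oscillations. Our main result describes what happens just past the threshold.

**Result 2 (onset law).** *Let the parameters approach a point with $V>A$ and $\epsilon=0$ from the side $\epsilon>0$, and start from the stationary distribution. After a transient, the stress follows a sawtooth for all later times, up to a relative error $o(1)$. Each tooth ends in a king. The king size $\Delta$ and the cycle duration $P$ satisfy*

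$$\Delta=\Big(\frac{\epsilon}{\Gamma}\Big)^{2/3}[1+o(1)],\qquad P=\frac{\Delta}{c}\,[1+o(1)],\qquad \Gamma=\frac{4A}{15\,c}\sqrt{\frac{1-cq}{c+Aq}} . \tag{5}$$

At a Hopf bifurcation the amplitude would grow as $\epsilon^{1/2}$ at a finite frequency. Here it grows as $\epsilon^{2/3}$, and the frequency diverges.

The proof is in Appendix II, and the mechanism is as follows. Between kings the level creeps at a velocity close to $A$, the rate at which fresh contacts strengthen. It lags behind this creep by a small amount $\delta$. The lag gives a clearance of order $\delta$ to the sites younger than about $\delta/P$, so $\langle g\rangle\sim\delta^2/P$. Force balance requires $\langle g\rangle\sim\Delta^2$, whence $\delta\sim\Delta^{3/2}$. Finally, successive kings have equal size only if the mean lag equals $\epsilon$.

### C. Slow driving

For $V<A$, a perturbation $e^{\lambda t}$ of the level changes $\overline u$ by $\chi(\lambda)e^{\lambda t}$. By Eq. (1), the linear modes are the roots of $\alpha\chi(\lambda)=1$. We call the stationary state linearly stable if $\mu<1$ and no root has $\mathrm{Re}\,\lambda\ge0$.

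Let $E=e^{-\lambda T^*}$, $R=(1-E)/\lambda$ and $Q=(A-BE-VR)/\lambda$. Appendix III derives the exact response

$$\Lambda\,[\chi(\lambda)-1]=B(1-E)+\lambda EJ_\lambda+(J_0-EJ_\lambda)\left[\frac{Q+EJ_\lambda}{R+EI_\lambda}-V\right]. \tag{6}$$

As $\lambda\to\infty$, $\chi$ tends to $\chi_\infty$. The criterion $S_{max}<\infty$ therefore tests only infinite frequency.

**Result 3 (the cutoff diverges too late).**

*(a) Let $V<A$ and $V(1-T^*)\le1$. Every such point of the line $\mu=1$ has a neighborhood in which the stationary state has growing modes. As $\alpha$ increases at fixed $A$ and $V$, stability is first lost at a finite, nonzero frequency, with $\mu<1$.*

*(b) As $V\to0$ at fixed $A$, the line $\mu=1$ is $k_0/k_1\simeq Ae^{-A/V}$. For any fixed $1<\rho<2$ and small enough $V$, the stationary state is unstable at $k_0/k_1=\rho Ae^{-A/V}$. It is linearly stable for $k_0/k_1>CAe^{-A/V}$, where $C$ depends only on $A$.*

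The phase diagram of Ref. [10] has $k_1=\beta=d=1$, so $A<1$ and (a) covers its entire slow branch. The instability comes from an echo. Sites that land together become able to jump again a time $T^*$ later, and they feed the perturbation back with the opposite sign. When $V\to0$, the true critical stiffness is asymptotically at least twice the one at which $S_{max}$ diverges. That factor corresponds to a relative shift of only about $V\ln2/A$ in velocity, which is easy to miss numerically.

### D. Bistability

**Result 4 (recurrent kings).** *Let $p=1/[2(1+A)(1+r)]$, and suppose that*

$$k_0V_0\tau\le\beta/4,\qquad \kappa/4\ge A+\ln(1/p). \tag{7}$$

*If at some time a fraction at least $1-p$ of the sites has age zero, kings recur forever. Each lowers the stress by at least $\beta/4$. They are separated by times between $1.5\,\tau$ and $\beta/(k_0V_0)$.*

The proof is in Appendix IV. For any $A$, the second condition holds when $r$ is large. Fix such $A$ and $r$, and take $V$ small. Then Result 4 gives permanent stick-slip, while Result 3(b) shows that the smooth state is linearly stable. This establishes the bistability observed in Ref. [10].

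## IV. RESULTS FOR NEAREST-NEIGHBOR INTERACTIONS

Suppose that $W_{ij}\ge W_0$ on the bonds of a connected lattice, so that $W_0=1/4$ on the square lattice. Let $v=(1-\alpha)V<A$. For $\ell\ge0$, let $P_\ell$ be the positive root of

$$vP=A(1-e^{-P})+\ell .$$

**Result 5 (kings at every size).** *Let consecutive wells be at most $\ell$ apart, and otherwise arbitrary. Assume that*

$$\alpha W_0A\,(1-e^{-P_0})\ge\ell . \tag{8}$$

*Start from a stable configuration in which all ages vanish and $u_i-y_i-A<\ell$ for all $i$. Then, for every $N$, every later avalanche moves all $N$ sites. Successive avalanches are separated by times in $[P_0,P_\ell]$. Each lowers the stress by at least $(1-\alpha W_0)\,\beta\,(1-e^{-P_0})$.*

*Proof.* Let $h_i=u_i-y_i-A\in[0,\ell)$ initially. Until something moves, site $i$ is at a distance $h_i+A(1-e^{-t})-vt$ from its threshold. The first instability thus occurs at a time $P\in[P_0,P_\ell]$. At that time all the distances equal $h_i-\min_jh_j<\ell$.

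An unstable site has $u_i\le y_i+Ae^{-P}$ and ends at or beyond $y_i+A$. It therefore moves by at least $A(1-e^{-P})$. By Eqs. (1) and (8), this raises the level of each neighbor by at least $\ell$, so every neighbor moves too. By connectedness, all sites move.

At the end all ages vanish, and each site is in its first well at or beyond $y_i+A$. Hence $0\le h_i<\ell$ again, and the argument repeats.

Since $f_i=f_0+Kd(y_i-u_i)$, the stress exceeds $f_0-\beta e^{-P}-Kd\,\ell$ just before the event and is at most $f_0-\beta$ just after. Equation (8) then gives the bound on the drop. ∎

As an example, take the square lattice with the values $k_1=0.1$ and $V=10$ of Ref. [10], and $\beta=d=1$. Let the spacings be independent and uniform on $[0,2]$. For every $k_0\le0.01$ we have $P_0>9$, and the left side of Eq. (8) exceeds $2.06$. Kings then persist at all sizes.

This disorder is uncorrelated between sites and at large separations, as Ref. [10] requires. So the conjectured disappearance of kings is false for this class of potentials. The phase-roughening argument against global oscillations in low dimensions [16] does not apply, because an instantaneous avalanche resets all sites at once.

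For Poisson wells the same proof gives a finite-size statement. Choose $\ell$ to saturate Eq. (8), and start flat with $h_i=0$. The inequality $u_i<y_i+A+\ell$, applied at the most advanced site, confines the first $n$ cycles to a window of length $\mathcal L=nVP_\ell+\ell/(1-\alpha)$. For one site, an empty interval of length $\ell$ starts in this window with probability at most $(1+\mathcal L)e^{-\ell}$. The first $n$ avalanches are therefore all kings with probability at least $1-N(1+\mathcal L)e^{-\ell}$. If kings disappear for Poisson wells in this regime, they do so because of rare large gaps.

## V. SUMMARY AND CONCLUSIONS

The smooth mean field phase of the aging model ends in two different ways. For fast driving it ends exactly where the avalanche cutoff diverges, and small, frequent kings emerge with the exponent $2/3$. For slow driving, under the condition of Result 3, it ends earlier, through a delay instability that the divergence of the cutoff does not detect. We have also proved bistability, and shown that short-range interactions do not by themselves eliminate kings.

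Three questions remain open. We have not located the outer border of the bistable region. Our analysis near the fast threshold does not exclude distant attractors. Finally, we have not decided the $N\to\infty$ limit of the two-dimensional model with Poisson wells, where Ref. [10] reports oscillations without kings.

## APPENDIX I

We prove Result 1 and set up the tools for Result 2. Throughout, $V>A$. Define

$$\eta=\kappa q-\kappa\langle\phi\rangle+r\langle g\rangle,\qquad x=\eta-\epsilon .$$

By Eq. (2), $y=Vt+\eta+\text{const}$, and the stress deviation is $-k_0d\,\eta/\alpha$. The variable $\eta$ is bounded.

We also use the *intermediate* states of a king, obtained by raising the level by $z<\Delta$. In these states we let $\eta$ follow $y$. Since $\alpha\Psi(z)\ge z$, the equality defining $\eta$ is replaced by "$\le$".

Call a state *closed* if $g=0$ at all sites. An actual closed state has $x=(1-\mu)/(1-\alpha)\ge0$.

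Let $\zeta=y-At=ct+\eta+\text{const}$. Since $Ae^{-T}$ decreases at a rate at most $A$,

$$g(t)\le\max_{t_0\le t'\le t}\zeta(t')-\zeta(t).$$

The state is therefore closed at every record time of $\zeta$, once $\zeta$ has risen by more than the initial clearances. Since $c>0$, there are arbitrarily late records.

**Linearization.** Define $m_n=e^\eta\langle e^g\phi^n\rangle$. The survival probability of a site is proportional to $e^{-M}$. Its weight in $m_n$ is thus proportional to $e^{\eta+g-M}\propto e^{-Vt-Ae^{-T}}$, which decays at the rate $c+A\phi$. Also $\dot\phi=1-\phi$, and new sites enter with $\phi=0$. Hence for $n\ge1$ the $m_n$ are continuous, even across kings, and

$$\dot m_n=n\,m_{n-1}-(n+c)\,m_n-A\,m_{n+1}. \tag{9}$$

The stationary values have $m_0^*=1$ and $m_1^*=q$. The case $n=1$ then gives $1/q>1+c$.

Write $\tilde m_n=m_n-m_n^*$ and $\mathcal E=\sum_{n\ge1}A^{n-1}\tilde m_n^2/n!$. The $m_n$ are uniformly bounded, so the sum converges. The cross terms cancel in pairs, leaving

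$$\tfrac12\dot{\mathcal E}=\tilde m_0\tilde m_1-\sum_{n\ge1}(n+c)\frac{A^{n-1}}{n!}\tilde m_n^2 . \tag{10}$$

The definition of $\eta$ can be rewritten as

$$\mathcal R\equiv\kappa m_1-(1-x)e^\eta\le e^\eta G,\qquad G=r\langle g\rangle+\kappa\langle(e^g-1)\phi\rangle\ge0, \tag{11}$$

with equality in actual states.

**Opening of clearances.** Consider a closed state with $x>0$ at time $s=0$, and let $\delta(s)=\zeta(0)-\zeta(s)$. For small $s$,

$$\mathcal R=\Theta s-xe^\eta\delta+o(s+|\delta|),\qquad \Theta=\kappa\dot m_1-cxe^\eta . \tag{12}$$

If $\Theta<0$, then $\mathcal R\ge0$ forces $\delta<0$, so $\zeta$ rises. If $\Theta>0$, no record can follow immediately, since a record has $\delta\le0$ and $\mathcal R=0$.

**Proof of (a).** In a closed state, $\tilde m_0=e^\eta-1$ and $\kappa\tilde m_1=(1+\epsilon)(e^\eta-1)-\eta e^\eta$. Using $\eta/(1-e^{-\eta})\ge1+\eta/2$ and $\eta\ge\epsilon$,

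$$\kappa\tilde m_0\tilde m_1\le(e^\eta-1)^2(\epsilon-\eta/2)\le0\qquad\text{for }\epsilon<0 .$$

So $\dot{\mathcal E}\le-2(1+c)\mathcal E$ while the state is closed. On the range $\eta\ge\epsilon$, $\tilde m_1$ is a strictly decreasing function of $\eta$ with nonzero slope at $\eta=0$. Thus $\eta=O(\sqrt{\mathcal E})$.

It remains to show that the state stays closed. If $\mathcal E$ is small, a closed state has $x\simeq|\epsilon|$ and $\dot m_1=O(\sqrt{\mathcal E})$, so $\Theta<0$. No record can then be followed by a dip of $\zeta$, and the state remains closed.

If $k_0V_0\tau\ge\beta$, then $c\ge\kappa$, which gives $\epsilon<0$. Also $(1-\alpha)V\ge A$, so $\zeta$ is nondecreasing by Eq. (1). Any initial state therefore becomes closed in a finite time and stays closed.

**Proof of (b).** Suppose $\eta\to\eta_\infty$. The clearances then tend to zero uniformly, and $m_0\to e^{\eta_\infty}$. Equation (10), applied to $m_n-e^{\eta_\infty}m_n^*$, gives $m_1\to qe^{\eta_\infty}$. Equation (11) then forces $\eta_\infty=0$. But $\eta\ge\epsilon>0$ at every late record, a contradiction. ∎

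## APPENDIX II

We prove Result 2 by deriving the return map from one king to the next. Constants in $O(\cdot)$ do not depend on $\epsilon$ or on the cycle. We use

$$(1-x)e^\eta=e^\epsilon[1-U(x)],\qquad U(x)=\int_0^xx'e^{x'}dx' .$$

Once the state is closed, a king proceeds at fixed $m_1$ for as long as $\mathcal R\le0$.

Extend the solution to $t<0$ by the stationary state. That state has $x=-\epsilon$, so an initial king brings $x$ to $\epsilon+O(\epsilon^2)$.

Now consider a cycle starting at $s=0$ from a closed state with $x=x_0>0$. With $\delta$ as in Eq. (12), we have $x=x_0-cs-\delta$. Define

$$L=2x_0+\frac{2\kappa\epsilon}{\kappa-c},\qquad P^*=\frac Lc,\qquad D=\frac{c(\kappa-c)}2 .$$

Here $\kappa-c>1$ because $1/q>1+c$, and $L\ge2\epsilon$. Assume that $L$ is small, and that $\eta=O(L)$ and $\tilde m_1=O(L^2)$ at all earlier times. Step 6 closes this induction. The computation leading to Eq. (10), restricted to $n\ge2$, shows that $|\tilde m_2|$ is bounded by the past maximum of $|\tilde m_1|$.

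**Step 1: force balance.** At $s=0$, $\Theta=DP^*+O(L^2)>0$, so $\delta$ becomes positive. Let $P$ be the first time at which it returns to zero, possibly inside a king. Consider $s\le\min(P,2P^*)$.

Then $0\le g\le\delta\le As$, so $\eta$ and $\tilde m_0$ are $O(L)$. Equation (11) gives $\tilde m_1(0)=O(L^2)$, and Eq. (9) preserves this order. For small $L$, the constants in these bounds do not depend on those assumed for earlier times.

Equation (11) now gives $\langle g\rangle=O(L^2)$, and therefore $\dot m_1=\eta+O(L^2)$. Integrating from $\mathcal R(0)=0$,

$$\mathcal R=Ds(P^*-s)-\kappa\int_0^s\delta\,ds'+O(L\delta+L^2s). \tag{13}$$

**Step 2: young sites.** At time $-T$ the clearances are $O(L)$ and $\langle\phi\rangle=q+O(L)$. A site present then survives to the closed state at time 0 with probability

$$e^{-[M(0)-M(-T)]}=1-(c+A\phi)T+O(T^2+L).$$

Averaging, the fraction of sites with $\phi\le p$ at $s=0$ is

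$$F(p)=n_0p+O(p^2+L).$$

For $0\le z\le As$ it follows that

$$\langle(z-As\phi)_+\rangle=As\int_0^{z/As}F(p)\,dp=\frac{n_0z^2}{2As}\,[1+O(z/s)]+O(Lz). \tag{14}$$

Since $F$ is increasing, this quantity is also at least $c_1z^2/s-O(Lz)$ for a fixed $c_1>0$. Both estimates remain true if $\phi$ is replaced by $\phi+s$.

The sites that jump during the cycle form a fraction at most $As$. They affect $\langle g\rangle$ and $G$ by $O(L\delta)$. Any other site, with initial value $\phi$, has

$$g(s)=\max_{0\le s'\le s}\Big[\delta(s)-\delta(s')-A\int_{s'}^s\phi(s'')\,ds''\Big],\qquad \phi\le\phi(s'')\le\phi+s . \tag{15}$$

**Step 3: upper bound on the lag.** Taking $s'=0$ in Eq. (15) gives

$$\langle g\rangle\ge c_1\delta^2/s-O(L\delta). \tag{16}$$

In actual states $r\langle g\rangle\le e^{-\eta}\mathcal R=O(Ls)$, so $\delta/s=O(\sqrt L)$. Equation (13) becomes

$$\mathcal R=s\,\big[D(P^*-s)+O(L^{3/2})\big]. \tag{17}$$

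We have $\mathcal R\ge0$ before $P$, and $\mathcal R\le0$ in the closed state reached at $P$. Hence $P=P^*+O(L^{3/2})$. Using the sharper estimate (14) in place of (16),

$$\delta\le\delta^*+O(L^{7/4}),\qquad \delta^*(s)=s\sqrt{\frac{2AD}{rn_0}(P^*-s)_+}\; .$$

**Step 4: lower bound on the lag.** Fix $0<\vartheta<1$. Suppose that $\delta$ first falls to $(1-\vartheta)\delta^*-\vartheta L^{3/2}$ at some $s\le P$, in an actual or intermediate state with $\delta\ge0$. Then $\delta^*(s)\ge\vartheta L^{3/2}$, so $s(P^*-s)\ge c_2L^2$ with $c_2=c_2(\vartheta)>0$.

Because $\delta^*(s)/s$ is nonincreasing, for all $s'\le s$,

$$\delta(s)-\delta(s')\le(1-\vartheta)\,[\delta^*(s)-\delta^*(s')]\le(1-\vartheta)\,\delta^*(s)\,\frac{s-s'}{s}.$$

Equation (15) then gives $g\le[(1-\vartheta)\delta^*(s)-As\phi]_+$, which vanishes unless $\phi=O(\sqrt L)$. By Eq. (14),

$$G\le(1-\vartheta)^2Ds(P^*-s)+O(L^{5/2}).$$

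For small $L$ this contradicts Eqs. (11) and (17). Thus $\delta=\delta^*+o(L^{3/2})$ uniformly over the cycle.

Now use $\int_0^Ps\sqrt{P-s}\,ds=\frac4{15}P^{5/2}$, $r=\kappa/A$ and $\kappa\to1/q$. The mean lag is

$$\overline\delta=\frac1P\int_0^P\delta\,ds=\Gamma L^{3/2}[1+o(1)].$$

**Step 5: end of the cycle.** For $s<P$, Eqs. (11), (13) and (16) give, with positive constants $c_3$ and $C$,

$$Ds(P^*-s)-\kappa\int_0^s\delta\,ds'\ \ge\ c_3\frac{\delta^2}{L}-CL\delta-CL^3\ \ge\ -O(L^3).$$

In the closed state at $s=P$, the condition $\mathcal R\le0$ bounds the same expression above by $O(L^3)$. So $D(P^*-P)=\kappa\overline\delta+O(L^2)$, and $\mathcal R=O(L^3)$ in that state. Its value of $x$ is

$$x_-=x_0-cP=-x_0-\frac{2\kappa}{\kappa-c}(\epsilon-\overline\delta)+O(L^2)\le-\frac L2+O(L^{3/2}).$$

Since $x_-<0$, the king continues through this state. It stops at the point $x_0'>0$ where $U(x_0')=U(x_-)+O(L^3)$. Hence $x_0'=-x_-+O(L^2)$.

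**Step 6: return map.** The next cycle therefore has

$$L'=L+\frac{4\kappa}{\kappa-c}\Big(\epsilon-\Gamma L^{3/2}[1+o(1)]\Big), \tag{18}$$

where the $o(1)$ tends to zero with $L$, uniformly in the cycle.

Let $L_*=(\epsilon/\Gamma)^{2/3}$. The first value of $L$ is $O(\epsilon)$. The steps are $O(\epsilon)\ll L_*$ while $L\le2L_*$. For any fixed small $\vartheta$ and small enough $\epsilon$, the sequence increases below $(1-\vartheta)L_*$ and decreases above $(1+\vartheta)L_*$. It therefore enters the interval $|L/L_*-1|\le2\vartheta$ and never leaves it.

In particular, $L$ stays small and no earlier value exceeds twice the current one. This closes the induction.

After the transient, $\eta$ decreases at the rate $c$ up to an error $O(L^{3/2})$. The cycle lasts $P=(L/c)[1+o(1)]$, and its final king has size $x_0'-x_-+O(L^{3/2})=L[1+o(1)]$. This is Eq. (5). ∎

## APPENDIX III

We derive Eq. (6) and prove Result 3. Let $\mathcal S(T)$ be the stationary survival probability, and let $X=M-y$. Thus $X=A-VT$ for $T<T^*$, and $X=Ae^{-T}$ for $T>T^*$. The Laplace transforms of $\mathcal S$ and $\mathcal SX$ are

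$$\widehat{\mathcal S}=R+EI_\lambda,\qquad \widehat{\mathcal SX}=Q+EJ_\lambda .$$

The function $\lambda\widehat{\mathcal S}$ is one minus the transform of a probability density, and $\widehat{\mathcal S}(0)>0$. So $\widehat{\mathcal S}$ has no zeros in $\mathrm{Re}\,\lambda\ge0$.

**Response.** Perturb the level by $\xi e^{\lambda t}$, with $\xi$ small, and write the landing rate as $n_0(1+\nu\xi e^{\lambda t})$. A site of age $T$ has seen an extra rise $(1-e^{-\lambda T})\xi e^{\lambda t}$. For $T<T^*$ this lowers $X$ by the same amount. For $T>T^*$ it lowers $\ln\mathcal S$ instead. The shift of $T^*$ contributes only at second order, because $\mathcal S$ and $X$ are continuous.

Conservation of the number of sites, and $\overline u=y+1+\langle X\rangle$, give

$$\nu\,\widehat{\mathcal S}=I_0-EI_\lambda,\qquad \frac{\chi-1}{n_0}=\nu\,\widehat{\mathcal SX}-(J_0-EJ_\lambda)-(T^*-R).$$

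With $J_\lambda=(V+\lambda)I_\lambda-1$, the first relation becomes $V\nu=\lambda+(J_0-EJ_\lambda)/\widehat{\mathcal S}$. Substituting this, and using $VT^*=A-B$, yields Eq. (6). In particular, $\chi$ is analytic in $\mathrm{Re}\,\lambda\ge0$ and $\chi(0)=1<\chi_\infty$.

**Proof of (a).** Put $h=V-B>0$. For large $|\lambda|$ with $\mathrm{Re}\,\lambda\ge0$,

$$I_\lambda=\frac1\lambda-\frac h{\lambda^2}+O(\lambda^{-3}),\qquad J_\lambda=\frac B\lambda-\frac{B(1+h)}{\lambda^2}+O(\lambda^{-3}).$$

It follows that $\widehat{\mathcal SX}/\widehat{\mathcal S}=A-[V-Eh(1+A-B)]/\lambda+O(\lambda^{-2})$. Equation (6) then gives

$$\Lambda(\chi-\chi_\infty)=-\frac{a+be^{-\lambda T^*}}{\lambda}+O(\lambda^{-2}),\qquad a=VJ_0,\quad b=(1+VT^*)(B-hJ_0).$$

This is the characteristic form of a linear delay equation [17]. From $1-e^{-s}<s$ we get $J_0<B/(1+h)$, that is, $B-hJ_0>J_0$. Hence $b>a$ whenever $1+VT^*\ge V$, which is the hypothesis of (a).

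Take any sequence of parameters converging to a point with $\mu=1$. Choose integers $j\to\infty$ so slowly that $j(1/\alpha-\chi_\infty)\to0$, and put $\lambda=z+2\pi ij/T^*$. Then

$$\lambda\Lambda(\chi-1/\alpha)\to-(a+be^{-zT^*})$$

locally uniformly in $\mathrm{Re}\,z>0$. The limit vanishes at $z=[\ln(b/a)+i\pi]/T^*$. By Hurwitz's theorem, the equation $\alpha\chi=1$ eventually has a root with real part tending to $\ln(b/a)/T^*>0$. A whole neighborhood of the point is therefore unstable.

At fixed $A$ and $V$, this shows that $\chi$ takes real values above $\chi_\infty$ in the right half-plane. The largest real value $\chi_H$ in the closed half-plane is attained at a finite point, since $\chi\to\chi_\infty$. By the open mapping theorem this point lies on the imaginary axis, and it is not $\lambda=0$. The first root thus appears at $\alpha=1/\chi_H$, where $\mu=\chi_\infty/\chi_H<1$.

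**Proof of (b).** As $V\to0$, we have $B\simeq Ae^{-A/V}$ and $J_0\simeq B$. Equation (4) gives $\chi_\infty-1\simeq B$, and the mode equation reads $\chi-1=k_0/k_1$.

Put $\lambda=Vz$. Equation (6) gives, locally uniformly in $\mathrm{Re}\,z>0$,

$$\frac{\chi-1}{B}\to\Phi(z)=\frac{1-e^{-Az}}{1+A}\left[1+\frac{(1+z)(Az-1+e^{-Az})}{z\,(1+z-e^{-Az})}\right].$$

As $j\to\infty$, $\Phi(z+2\pi ij/A)\to1-e^{-Az}$. This limit takes each value $\rho\in(1,2)$ at a point with $\mathrm{Re}\,z>0$. Two applications of Hurwitz's theorem give the instability.

For stability we bound Eq. (6) on $\mathrm{Re}\,\lambda\ge0$. The integrand of $J_0$ decreases from $B$, so $|\lambda J_\lambda|\le2B$. Also $|J_\lambda|\le J_0<B$. Likewise $\mathcal SX$ decreases from $A$, which gives $|(1+z)V\widehat{\mathcal SX}|=O(1)$.

As functions of $VT$, both $\mathcal S$ and its derivative converge in $L^1$ to those of $\min(1,e^{A-VT})$. Hence $(1+z)V\widehat{\mathcal S}$ converges uniformly to $(1+z-e^{-Az})/z$. This limit has no zeros in the closed half-plane and tends to 1 at infinity, so it is bounded away from zero.

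It follows that $|\chi-1|\le C'B$ for a constant $C'$ depending only on $A$. For $k_0/k_1>C'B$ there are no roots with $\mathrm{Re}\,\lambda\ge0$, and $\mu<1$. ∎

## APPENDIX IV

We prove Result 4. Put $z_0=\kappa/4$. Equation (7) implies

$$(1-\alpha)V\le A/4,\qquad r\ge4,\qquad p\le1/10,\qquad z_0>2,\qquad e^{A-z_0}\le p .$$

By definition, $p(1+A)=(1-\alpha)/2$.

Call the sites of age zero at $t=0$ the cohort, and let $Y=y(t)-y(0)$. The mean displacement of any site is at most $(1+A)Y$. Indeed, $M$ rises no faster than $y$ between jumps, the jump probability is $dM$, and each jump adds at most $A$.

First, no cohort site moves at small times. Otherwise $H=Y-A(1-e^{-t})$ would reach a positive running maximum at arbitrarily small $t$. At such a time the mean displacement of a cohort site is $H[1+o(1)]$. Equation (1) would then give

$$\tfrac12(1+\alpha)\,\big[A(1-e^{-t})+H\big]\le At/4+\alpha H\,[1+o(1)],$$

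which is impossible.

While the cohort is at rest, Eq. (1) gives

$$(1-\alpha)Vt\le Y\le2(1-\alpha)Vt\le At/2 .$$

As long as its clearance is positive there is no king, because $\alpha\Psi(z)\le\alpha p(1+A)z<z$ for small $z$. The clearance closes at a time between $1.5$ and $A/[(1-\alpha)V]=\beta/(k_0V_0\tau)$. The cohort then has $\phi>3/4$, so

$$\alpha\Psi(z)-z\ \ge\ \tfrac34\alpha(1-p)A(1-e^{-z})-\tfrac32(1-\alpha)z .$$

The right side is concave and vanishes at $z=0$. At $z=z_0$ it is at least $\alpha A\,(0.58-0.375)>0$.

By Eq. (3), a king with $\Delta\ge z_0$ occurs. It lowers the stress by at least $k_0d\,z_0/\alpha=\beta/4$. All clearances are at most $A$, so it leaves a fraction at most $e^{A-z_0}\le p$ of the sites unmoved. The initial hypothesis is restored, and the argument repeats. ∎
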